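\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tri}{\mathcal T}
\newcommand{\Angles}{\mathcal A}
\newcommand{\Poly}{\mathcal P}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Inscribed polyhedra: a short variational proof]{Polyhedra inscribed in a quadric:\\ a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danciger, Maloni and Schlenker proved that the graphs of convex polyhedra inscribed in the one-sheeted hyperboloid, or in the cylinder, are exactly the Hamiltonian graphs of convex polyhedra inscribed in the sphere. We give a short proof which passes directly from any of the three quadrics to any other. We project the polyhedron to the plane from a vertex, keep only the directions of the edges, and adjust them by maximizing a function on a compact polytope, as in Rivin's method for the sphere. The proof uses no rigidity theorem and no classification of ideal polyhedra, even in hyperbolic space. In an appendix, the same method recovers the parameterization of ideal anti-de Sitter and half-pipe polyhedra by their dihedral angles.
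\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Polyhedra inscribed in a quadric}

In 1832 Steiner \cite{Steiner} asked which combinatorial types of convex polyhedra can be inscribed in a sphere, or in another quadric. Steinitz \cite{Steinitz} found types that cannot be inscribed in the sphere, and Hodgson, Rivin and Smith \cite{HRS} described those that can by a system of linear inequalities. We consider the three surfaces
$$Q_\eps=\{x_1^2+x_2^2+\eps x_3^2=1\}\subset\R^3,\qquad \eps=1,\,0,\,-1,$$
which are the sphere, the cylinder and the hyperboloid.

\begin{defi}
A (compact, three-dimensional) convex polyhedron is \emph{inscribed} in $Q_\eps$ if it meets $Q_\eps$ at all of its vertices and nowhere else.
\end{defi}

Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}[Danciger--Maloni--Schlenker \cite{DMS}]\label{thm:main}
For a planar graph $\Gamma$, the following are equivalent.
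\begin{enumerate}
\item[(C):] Some convex polyhedron inscribed in the cylinder has $1$--skeleton $\Gamma$.
\item[(H):] Some convex polyhedron inscribed in the hyperboloid has $1$--skeleton $\Gamma$.
\item[(S):] Some convex polyhedron inscribed in the sphere has $1$--skeleton $\Gamma$, and $\Gamma$ has a Hamiltonian cycle.
\end{enumerate}
\end{theorem}

\subsection{Ideal polyhedra and Rivin's variational principle}

The only earlier proof that we know is the original one. It regards inscribed polyhedra as ideal polyhedra in hyperbolic, half-pipe or anti-de Sitter space, classifies the last two kinds by their dihedral angles, and compares the answer with Rivin's classification \cite{Riv96} of the first kind. The half-pipe case rests on earthquakes and on the symplectic geometry of Teichm\"uller space. The anti-de Sitter case is a covering argument, which needs a properness theorem, an infinitesimal rigidity theorem transported from Euclidean space, a Lorentzian inequality for the angles, and the topology of the space of angles.

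We avoid all three classifications, but use several known ideas. The passage between inscribed polyhedra and planar Delaunay decompositions is due to Brown \cite{Brown} and Edelsbrunner--Seidel \cite{ES}. Danciger, Maloni and Schlenker \cite{DMS2} extended it to indefinite and degenerate forms, and described the Hamiltonian path and the angles in that picture. The idea of maximizing volume over angle assignments, with the exclusion of boundary maxima by an infinite derivative, is Rivin's \cite{Riv94}; see also the exposition \cite{FG} of the method of Casson and Rivin. The summands of our function are the volumes of ideal tetrahedra in the three geometries, as computed by Meusburger and Scarinci \cite{MS}, although we do not need this interpretation.

What we add is that a Hamiltonian cycle lets one run Rivin's argument on the same polytope for all three quadrics. The order of the vertices along the cycle keeps the maximum off the boundary of the polytope.

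\subsection{Strategy of the proof and organization}

In Section~\ref{sec:plane} we send one vertex to infinity, so that the polyhedron becomes a subdivided convex polygon. The other vertices of a Hamiltonian cycle form a path through this polygon. We record the direction of each edge as a real number: an angle, a slope or a hyperbolic angle, according to the quadric. These numbers satisfy linear conditions \emph{which do not depend on $\eps$}. We call a solution a \emph{direction system} (Definition~\ref{def:system}). It determines a Hamiltonian graph, and Theorem~\ref{thm:main} reduces to two statements.

\begin{prop}\label{prop:necessary}
If $\Gamma$ satisfies \textup{(C)}, \textup{(H)} or \textup{(S)}, then $\Gamma$ is the graph of a direction system.
\end{prop}

\begin{prop}\label{prop:sufficient}
For each $\eps\in\{1,0,-1\}$, the graph of a direction system is the $1$--skeleton of a convex polyhedron inscribed in $Q_\eps$.
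\end{prop}

They are proved in Sections~\ref{sec:necessary} and~\ref{sec:sufficient}. Appendix~\ref{sec:angles}, which is not needed for Theorem~\ref{thm:main}, reproves the two parameterizations by dihedral angles \cite[Theorems 1.3 and 1.7]{DMS}. We neither use nor reprove the parameterization by induced metrics \cite[Theorem 1.4]{DMS}.

\section{Inscribed polyhedra and planar triangulations}\label{sec:plane}

\subsection{Sending a vertex to infinity}

For $p=(x,y)$ and $p'=(x',y')$ in $\R^2$, put $\langle p,p'\rangle=xx'+\eps yy'$ and $q(p)=\langle p,p\rangle$. An \emph{$\eps$--configuration} is a family of points $p_1,\dots,p_n$, not all collinear, with $q(p_i-p_j)>0$ for $i\ne j$. Let $D$ be its convex hull, and let
$$K=\operatorname{conv}\{(p_i,q(p_i))\}+\R_{\ge0}\,(0,0,1)\subset\R^3 .$$
The \emph{graph} of the configuration has vertices $1,\dots,n,\infty$. It has an edge $ij$ when $(p_i,q(p_i))$ and $(p_j,q(p_j))$ span an edge of $K$, and an edge $j\infty$ when $K$ has a vertical edge above $p_j$, that is, when $p_j$ is a corner of $D$.

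\begin{lemma}\label{lem:lift}
Each point $(p_i,q(p_i))$ is a vertex of $K$. A graph with vertices labeled $1,\dots,n,\infty$, in any way, is the $1$--skeleton of a polyhedron inscribed in $Q_\eps$ if and only if it is the graph of an $\eps$--configuration.
\end{lemma}

\begin{proof}
Let $B$ be the symmetric bilinear form on $\R^4$ with $B(v,v)=x_1^2+x_2^2+\eps x_3^2-x_4^2$. Call a cone \emph{ideal} if it is generated by finitely many vectors $v_i$ which span $\R^4$ and satisfy
$$B(v_i,v_i)=0,\qquad B(v_i,v_j)<0\quad(i\ne j).$$
Each $v_i$ then spans an extreme ray, exposed by $B(v_i,\cdot)$.

Let $P$ be inscribed in $Q_\eps$, and place it in the hyperplane $x_4=1$. By connectedness, $B(v,v)$ has constant sign on $P$ minus its vertices. If $\eps\ge0$ the sign is negative, since the ball and the solid cylinder are convex. If $\eps=-1$ we can make it negative by exchanging $(x_1,x_2)$ with $(x_3,x_4)$. Evaluating at the midpoint of two vertices shows that the cone over $P$ is ideal.

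Conversely, in an ideal cone the vector $w=\sum v_i$ satisfies $B(w,v_i)<0$ and $B(w,w)<0$. After an isometry of $B$, it is a positive multiple of $(0,0,0,1)$, so $x_4>0$ on every $v_i$. The slice $x_4=1$ is then a compact polyhedron. It is inscribed, since $B(v,v)<0$ for any positive combination $v$ of two or more generators.

Finally, any two generators of an ideal cone span a plane of signature $(1,1)$. So there are linear coordinates $(p,z,t)\in\R^2\times\R\times\R$ in which $B(v,v)=q(p)-zt$ and $v_\infty=(0,1,0)$. The other generators have $t>0$, and can be scaled to $v_i=(p_i,q(p_i),1)$. As $2B(v_i,v_j)=-q(p_i-p_j)$, vectors of this form satisfy the conditions for an ideal cone exactly when the $p_i$ are an $\eps$--configuration. The slice $t=1$ of the cone is $K$.
\end{proof}

\subsection{Ordered triangulations}

An \emph{ordered triangulation} is a simplicial triangulation of an oriented closed disk, with vertices $1,\dots,n$, which contains the path $1,2,\dots,n$ and has $1$ and $n$ on its boundary. We call this path the \emph{spine} and the other edges \emph{chords} (Figure~\ref{fig:spine}). Of the two boundary arcs from $1$ to $n$, the \emph{lower} one has the disk on its left and the \emph{upper} one has it on its right.

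We write edges and triangles with increasing labels. A triangle $T=ijk$ has the \emph{long} side $ik$ and the \emph{short} sides $ij$ and $jk$. Its \emph{sign} $s_T$ is $1$ if $i,j,k$ run counterclockwise, and $-1$ otherwise. Thus two adjacent triangles have the same sign exactly when their common side is long in one and short in the other.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\coordinate (a) at (0,0); \coordinate (b) at (1.5,1);
\coordinate (c) at (2.6,0.1); \coordinate (d) at (4,1.1);
\coordinate (e) at (4.8,-0.9); \coordinate (f) at (6.5,0);
\draw (a)--(c)--(e)--(a); \draw (b)--(d)--(f);
\draw[line width=1.6pt] (a)--(b)--(c)--(d)--(e)--(f);
\foreach \p in {a,b,c,d,e,f} \fill (\p) circle (2pt);
\node[left] at (a) {$1$}; \node[above] at (b) {$2$};
\node[above=2pt] at (c) {$3$}; \node[above] at (d) {$4$};
\node[below] at (e) {$5$}; \node[right] at (f) {$6$};
\end{tikzpicture}
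\caption{An ordered triangulation, with its spine in bold. The chord $35$ is long in $345$ and short in $135$.}\label{fig:spine}
\end{figure}

\begin{lemma}\label{lem:order}
In an ordered triangulation:
\begin{enumerate}
\item[(a)] the labels increase along both boundary arcs;
\item[(b)] the Jordan curve formed by a chord $ik$ and the spine from $i$ to $k$ has no vertex in its interior;
\item[(c)] each chord is the long side of exactly one triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $1,j,i,n$ occurred in this order on an arc, with $i<j$, the parts of the spine from $1$ to $i$ and from $j$ to $n$ would have to cross.

(b) A vertex off the curve is joined to the boundary vertex $1$ or $n$ by a part of the spine which misses the curve.

(c) By (b), the triangle adjacent to $ik$ inside the curve has its third vertex on the curve, so its long side is $ik$. By Euler's formula there are as many triangles as chords, so no chord is long twice.
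\end{proof}

\subsection{Direction systems}

Let $\varphi$ be a real function on the edges of an ordered triangulation. In a triangle $T=ijk$, define the \emph{angle} opposite each side by
\begin{equation}\label{eq:angles}
\begin{gathered}
a(T,ij)=s_T(\varphi_{jk}-\varphi_{ik}),\qquad a(T,jk)=s_T(\varphi_{ik}-\varphi_{ij}),\\
a(T,ik)=a(T,ij)+a(T,jk).
\end{gathered}
\end{equation}
One should think of the first two as interior angles, and of the third as an exterior angle.

\begin{defi}\label{def:system}
The function $\varphi$ is a \emph{direction system} if:
\begin{enumerate}
\item[(D1)] all angles are positive;
\item[(D2)] $\theta(e):=a(T,e)-a(T',e)\ge0$ for each interior chord $e$, where $e$ is long in $T$ and short in $T'$;
\item[(D3)] $\varphi$ is non-decreasing along the lower arc and non-increasing along the upper arc.
\end{enumerate}
Its \emph{graph} is obtained by erasing the interior chords with $\theta(e)=0$ and adding a vertex $\infty$, joined to $1$, to $n$, and to each other boundary vertex at which $\varphi$ changes along the boundary. This graph has the Hamiltonian cycle $\infty,1,\dots,n$.
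\end{defi}

To interpret these conditions, let $\xi(t)=(\cs t,\sn t)$ be $(\cos t,\sin t)$, $(1,t)$ or $(\cosh t,\sinh t)$, for $\eps=1$, $0$ or $-1$ respectively. Then
\begin{equation}\label{eq:trig}
\langle\xi(t),\xi(t')\rangle=\cs(t'-t),\qquad \det(\xi(t),\xi(t'))=\sn(t'-t).
\end{equation}
The function $\ct=\cs/\sn$ is strictly decreasing on $(0,\pi)$ if $\eps=1$, and on $(0,\infty)$ otherwise. Suppose that all angles lie in this interval. For an interior edge $e$ between triangles $T$ and $T'$, put
$$\omega(e)=\pm\ct a(T,e)\pm\ct a(T',e),$$
with a plus sign where $e$ is short and a minus sign where it is long. If $e$ is a chord, then $\omega(e)$ has the sign of $\theta(e)$. The usual cotangent test for Delaunay edges now holds for every $\eps$.

\begin{lemma}\label{lem:convex}
Consider an $\eps$--configuration and an ordered triangulation of $D$ by straight triangles with vertices $p_i$. Suppose that $p_j-p_i$ is a positive multiple of $\xi(\varphi_{ij})$ for each edge $ij$, and that the angles lie in the interval above. Let $h:D\to\R$ be affine on each triangle, with $h(p_i)=q(p_i)$. Then $h$ has a convex crease, no crease, or a concave crease along an interior edge $e$ according as $\omega(e)$ is positive, zero or negative.
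\end{lemma}

\begin{proof}
Let $T$ contain $e=ij$, and let $h_T$ be the affine extension of $h|_T$. Let $\delta_T(p)=\pm\det(p_i-p,p_j-p)$, with the sign that makes it positive inside $T$. The function
$$h_T(p)-q(p)+\langle p_i-p,p_j-p\rangle$$
is affine and vanishes at $p_i$ and $p_j$, so it equals $\mu_T\delta_T$ for a constant $\mu_T$. Evaluating at the third vertex and using \eqref{eq:trig} gives $\mu_T=\pm\ct a(T,e)$, with the sign used in $\omega(e)$. Since $\delta_{T'}=-\delta_T$, we get $h_T-h_{T'}=\omega(e)\,\delta_T$.
\end{proof}

\section{From polyhedra to directions: proof of Proposition~\ref{prop:necessary}}\label{sec:necessary}

We first realize $\Gamma$ as the graph of an $\eps$--configuration in such a way that $\infty,1,\dots,n$ is a cycle. In case (S), label the vertices along a Hamiltonian cycle and apply Lemma~\ref{lem:lift}.

In cases (C) and (H), take any configuration given by that lemma. Since $\eps\le0$, the points have distinct abscissas, and we label them from left to right. Then $p_1$ and $p_n$ are corners of $D$. For $i<j$ the vector $p_j-p_i$ lies in the cone $x>|\eps y|$, and any two vectors of this cone have positive product. Hence $\langle p-p_i,p-p_{i+1}\rangle$ vanishes at $p_i$ and $p_{i+1}$ and is positive at all other $p_j$. This function is $q$ minus an affine function, whose graph therefore supports $K$ along an edge joining $i$ to $i+1$. So $\infty,1,\dots,n$ is a cycle.

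In all cases, project the bounded faces of $K$ to $D$ and cut them into triangles by diagonals. The result is an ordered triangulation, and $K$ is the region above the graph of the corresponding function $h$.

\begin{lemma}\label{lem:directions}
There are real numbers $\varphi_{ij}$, for all $i<j$, such that $p_j-p_i$ is a positive multiple of $\xi(\varphi_{ij})$ and the following holds. Whenever $ij$ and $jk$ are edges, with $i<j<k$, both $\varphi_{ik}-\varphi_{ij}$ and $\varphi_{jk}-\varphi_{ik}$ have the sign (possibly zero) of $\det(p_j-p_i,p_k-p_j)$. If $\eps=1$, then also $|\varphi_{jk}-\varphi_{ij}|<\pi$.
\end{lemma}

\begin{proof}
If $\eps\le0$, each ray of the cone $x>|\eps y|$ contains exactly one vector $\xi(t)$. This defines $\varphi$, and \eqref{eq:trig} gives the signs.

If $\eps=1$ we must choose among the arguments of $p_j-p_i$. We use the secant map from Hopf's proof of the Umlaufsatz \cite{Hopf}. Parameterize the spine by an injective path $\sigma:[1,n]\to\R^2$ with $\sigma(i)=p_i$. On the convex set $\{1\le s<t\le n\}$, the non-zero vector $\sigma(t)-\sigma(s)$ has a continuous argument $\varphi(s,t)$. Put $\varphi_{ij}=\varphi(i,j)$.

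Now $\varphi_{ik}-\varphi_{ij}$ is the change in the argument of $p-p_i$ as $p$ follows the spine from $p_j$ to $p_k$. By Lemma~\ref{lem:order}(b), the change is the same when $p$ follows the edge $jk$. So it is the signed angle, in $(-\pi,\pi)$, at the vertex $p_i$ of the possibly flat triangle $p_ip_jp_k$. In the same way, using the edge $ij$, we see that $\varphi_{jk}-\varphi_{ik}$ is the signed angle of this triangle at $p_k$. Both assertions follow.
\end{proof}

Applied to the short sides of a triangle, Lemma~\ref{lem:directions} gives (D1), with angles less than $\pi$ if $\eps=1$. Applied to consecutive edges of a boundary arc, it gives (D3), because $D$ is convex. It also shows that $\varphi$ changes along an arc exactly at the corners of $D$. Since $h$ is convex, Lemma~\ref{lem:convex} gives (D2), with $\theta(e)=0$ exactly on the added diagonals. So $\varphi$ is a direction system with graph $\Gamma$. \qed

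\section{From directions to polyhedra: proof of Proposition~\ref{prop:sufficient}}\label{sec:sufficient}

Fix $\eps$ and a direction system $\varphi$. The directions $\xi(\varphi_e)$ prescribe each triangle up to scale, but the scales need not match around an interior vertex. We turn the edges until they do.

\subsection{Turning the edges}

For $u\in\R^n$ vanishing at the boundary vertices, put
$$\varphi^u_{ij}=\varphi_{ij}+u_i+u_j .$$
By \eqref{eq:angles}, for any side $ij$ of a triangle $T$, long or short, the new angle is
\begin{equation}\label{eq:turn}
a^u(T,ij)=a(T,ij)+s_T(u_j-u_i).
\end{equation}
The two triangles at an interior chord have the same sign, so $\theta$ does not change. Neither do the directions of the boundary edges. Thus, as long as its angles are positive, $\varphi^u$ is a direction system with the same graph as $\varphi$.

Let $U$ be the set of those $u$ for which all angles are non-negative. The two triangles at an interior edge of the spine have opposite signs, so \eqref{eq:turn} bounds $u_{i+1}-u_i$ from both sides. For a boundary edge of the spine this difference is zero, and $u_1=0$. Hence $U$ is a compact convex polytope, and it contains $0$.

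Replacing $\varphi$ by $t\varphi$, with $t>0$, preserves the graph and replaces $U$ by $tU$. If $\eps=1$, we use this to arrange that $|\varphi^u_e|<\pi/4$ for all edges $e$ and all $u\in U$. All angles are then less than $\pi/2$.

\subsection{Maximizing the volume}

Let $\Lambda(t)=-\int_0^t\log\sn\tau\,d\tau$, and define a continuous function on $U$ by
$$V(u)=\sum_{T=ijk}\Big(\Lambda\big(a^u(T,ij)\big)+\Lambda\big(a^u(T,jk)\big)-\Lambda\big(a^u(T,ik)\big)\Big).$$

\begin{lemma}\label{lem:interior}
At a maximum point $u$ of $V$, all angles are positive.
\end{lemma}

\begin{proof}
Otherwise, choose a triangle $T=ijk$ with a zero angle and with $k-i$ as large as possible. If $ik$ is on the boundary, then $a^u(T,ik)=a(T,ik)>0$. If not, $ik$ is short in a triangle $T'$, which has no zero angle by the choice of $T$, and $a^u(T,ik)\ge a^u(T',ik)>0$ by (D2). So $T$ has exactly one zero angle.

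Move to $(1-t)u$, for small $t>0$. A zero angle becomes $ta$, where $a>0$ is its value for $\varphi$, and
$$\Lambda(ta)=a\,t\log(1/t)+O(t).$$
The terms of $V$ coming from non-zero angles change by $O(t)$. Every triangle has either no zero angle, or one opposite a short side, or three. In the last case the logarithmic terms cancel, by \eqref{eq:angles}. Since the second case occurs, $V$ changes by $c\,t\log(1/t)+O(t)$ with $c>0$. This contradicts maximality.
\end{proof}

Replace $\varphi$ by $\varphi^u$ for a maximum point $u$. At an interior vertex $v$, differentiating by means of \eqref{eq:turn} gives
\begin{equation}\label{eq:critical}
0=\frac{\partial V}{\partial u_v}=\sum_{T\ni v}\log\frac{\sn a(T,e_T)}{\sn a(T,e'_T)},
\end{equation}
where $e_T,e'_T$ are the two sides of $T$ at $v$, in counterclockwise order around $v$.

\subsection{Laying out the triangles}

Give the sides of each triangle $T$ the lengths $r_T\sn a(T,e)$, with $r_T>0$. By \eqref{eq:critical}, if we scale successive triangles around an interior vertex so that common sides have equal lengths, then the last triangle matches the first. As the disk is simply connected, we can choose all the $r_T$ so that $\lambda_e=r_T\sn a(T,e)$ depends only on $e$.

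Put $w_e=\lambda_e\,\xi(\varphi_e)$. The addition formulas give
$$\sn\alpha\cdot\xi(t\mp\beta)+\sn\beta\cdot\xi(t\pm\alpha)=\sn(\alpha+\beta)\cdot\xi(t),$$
which says that $w_{ij}+w_{jk}=w_{ik}$ in each triangle $ijk$. By simple connectivity again, there are points $p_i\in\R^2$ with $p_j-p_i=w_{ij}$ for all edges. Summing along the spine shows that their abscissas increase strictly, and that $q(p_j-p_i)>0$ for all $i<j$. (For $\eps=-1$, use the convexity of the cone $x>|y|$.)

Let $f$ be the map from the disk to the plane which sends $i$ to $p_i$ and is affine on triangles. By \eqref{eq:trig} and (D1), it is non-degenerate and orientation-preserving on each triangle. In particular the $p_i$ form an $\eps$--configuration.

We check that $f$ is an embedding. The slope of $\xi(t)$ increases with $t$. So by (D3) and Lemma~\ref{lem:order}(a), $f$ maps the lower arc to the graph of a convex function and the upper arc to the graph of a concave function, with the same endpoints. These graphs are distinct, since the signed area between them is the total area of the triangles. They therefore bound a convex polygon $D$, whose corners are $p_1$, $p_n$ and the boundary vertices at which $\varphi$ changes. A point off the images of the edges has as many preimages as the winding number of the boundary around it, namely one in $D$ and none outside. On the interior of the disk $f$ is locally a branched covering, hence open. So interior points go to interior points of $D$, and no two of them have the same image. Thus $f$ is a homeomorphism onto $D$.

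Now apply Lemma~\ref{lem:convex}. On an interior edge of the spine, $\omega$ is a sum of two positive terms. On an interior chord it has the sign of $\theta\ge0$. So $h$ is convex across every interior edge, hence convex on $D$, and the region above its graph is $K$. The interior edges without a crease are exactly the chords with $\theta=0$. The graph of the configuration is therefore the graph of $\varphi$, and Lemma~\ref{lem:lift} provides the inscribed polyhedron. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $\Gamma$ satisfies one of the three conditions, it is the graph of a direction system by Proposition~\ref{prop:necessary}. It is then Hamiltonian, and Proposition~\ref{prop:sufficient} inscribes it in each of the three quadrics. \qed

\appendix

\section{The parameterization by dihedral angles}\label{sec:angles}

Let $\eps\le0$ and $n\ge3$. Let $\Poly$ be the space of $\eps$--configurations $p_i=(x_i,y_i)$ with $x_1<\dots<x_n$, $p_1=(0,0)$ and $p_n=(1,0)$. In the notation of \cite[Section~2]{DMS}, the point $(x,y)$ is the ideal point $x+\kappa y$, where $\kappa^2=-\eps$. So $\Poly$ is the space of marked ideal polyhedra with $n+1$ vertices in half-pipe or anti-de Sitter space, normalized by placing three vertices at $0$, $1$ and $\infty$.

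Fix a simple closed curve $\gamma$ through points $\infty,1,\dots,n$ of the oriented sphere. Let $\Angles$ be the set of $3$--connected graphs on these vertices which contain $\gamma$, embedded up to isotopy, together with edge weights $\theta$ such that:
\begin{enumerate}
\item[(i)] $\theta$ is negative on $\gamma$ and positive on the other edges;
\item[(ii)] the weights at each vertex sum to zero;
\item[(iii)] $\theta[I]<0$ for each interval $I\subsetneq\{1,\dots,n\}$ with $|I|\ge2$.
\end{enumerate}
Here $\theta[I]$ is the total weight of the edges with both ends in $I$. By (ii), the edges leaving $I$ have total weight $-2\theta[I]$. So $\theta[\{1,\dots,n\}]=0$, and (iii) is the condition of \cite{DMS} on dual circuits crossing $\gamma$ twice. We topologize $\Angles$ by extending $\theta$ by zero to all diagonals on either side of $\gamma$.

Suppose that an ordered triangulation carries angles $a$ satisfying the last equation of \eqref{eq:angles}. For $T=ijk$, with $\alpha=a(T,ij)$ and $\beta=a(T,jk)$, define weights on pairs of vertices by
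$$\theta_T=(\alpha+\beta)\big([ik]+[j\infty]\big)-\alpha\big([ij]+[k\infty]\big)-\beta\big([jk]+[i\infty]\big),$$
where $[e]$ is the indicator of $e$. Put $\theta_a=\sum_T\theta_T$. Each $\theta_T$, and so $\theta_a$, satisfies (ii). Equations \eqref{eq:angles} are equivalent to
\begin{equation}\label{eq:corner}
\theta_T(bc)=\theta_T(d\infty)=\varphi_{bd}-\varphi_{cd}
\end{equation}
for all counterclockwise listings $b,c,d$ of the vertices of $T$, where pairs are now unordered. So for a direction system, $\theta_a(v\infty)$ telescopes: it is zero at an interior vertex, and is the jump of $\varphi$ along the counterclockwise boundary at a boundary vertex. On interior chords $\theta_a$ is the function in (D2). It follows that $\theta_a$ is supported exactly on the graph of $\varphi$, and satisfies (i).

For $P\in\Poly$, put $\Psi(P)=\theta_a$, using the direction system of Section~\ref{sec:necessary}. By \eqref{eq:corner}, the weight of an edge is the alternating sum of the directions of the four edges around it, omitting those through $\infty$. This is the argument of a cross-ratio, that is, the exterior dihedral angle as defined in \cite[Section~2]{DMS}. In particular $\Psi$ does not depend on the added diagonals, and is continuous.

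\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{DMS}}]
For $\eps=0$ and $\eps=-1$, the map $\Psi$ is a homeomorphism from $\Poly$ onto $\Angles$.
\end{theorem}

\begin{proof}
\emph{The image lies in $\Angles$.} The graph of a polyhedron is $3$--connected, so only (iii) remains. If a triangle has exactly two vertices in an interval $I$, they span a short side $e$. Hence
\begin{equation}\label{eq:cut}
\theta_a[I]=-\sum_{|T\cap I|=2}a(T,e).
\end{equation}
For $I$ as in (iii), some triangle has at least two vertices in $I$. If all such triangles had three, they would be closed under adjacency, and $I$ would contain every vertex. So the sum is not empty.

\smallskip
\emph{Injectivity.} Triangulate two configurations with the same image in the same way, and let $a,a'$ be their angles. Since $\theta_a=\theta_{a'}$, the number $s_T(a'(T,e)-a(T,e))$ depends only on $e$, and vanishes on the boundary. Its value on the long side of a triangle is the sum of its values on the short sides. So it has the form $u_j-u_i$ for $e=ij$, with $u=0$ on the boundary, and $a'=a^u$.

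By \eqref{eq:trig}, the side lengths of a triangle in a configuration are proportional to the numbers $\sn a(T,e)$. So \eqref{eq:critical} holds at both $0$ and $u$. But for $0\le t\le1$,
$$\frac{d^2}{dt^2}V(tu)=-\sum_{ij\text{ interior}}\omega(ij)\,(u_j-u_i)^2,$$
where $\omega$ is computed from $a^{tu}$. As $\omega\ge0$ on chords and $\omega>0$ on the spine, $u$ is constant along the spine. Hence $u=0$. The angles determine the normalized configuration, so the two configurations agree.

\smallskip
\emph{Surjectivity.} Let $\theta\in\Angles$. By $3$--connectedness, the faces not containing $\infty$ form a disk, and adding diagonals of weight zero makes it an ordered triangulation $\Tri$. For $x_1<\dots<x_n$, write $|ij|=x_j-x_i$, and consider the length function of \cite[Section~3]{DMS} in the form
$$L(x)=\sum_{e\in\Tri}\theta(e)\log|e| .$$
It is invariant under translation and scaling. If $x_n-x_1=1$, then
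$$L(x)=-\int_0^1\Theta(t)\,\frac{dt}t,\qquad \Theta(t)=\sum_{|e|\le t}\theta(e).$$
The spine edges of length at most $t$ form disjoint intervals $I$. These contain every edge of length at most $t$, and their other edges are chords. So $\Theta(t)\le\sum_I\theta[I]\le0$. Let $m$ and $M$ be the least and greatest lengths of spine edges. By (iii), $\Theta(t)\le-\eta$ for $m\le t<M$, where $\eta>0$ depends only on $\theta$. Thus $L\ge\eta\log(M/m)$, and $L$ has a minimum. There, differentiating in the length of the spine edge from $l$ to $l+1$ gives
\begin{equation}\label{eq:balance}
\sum_{i\le l<j\le n}\frac{\theta(ij)}{|ij|}=0\qquad(1\le l<n).
\end{equation}

For $T$ with long side $e=ik$, define $\rho_T=\theta(e)/|e|+\rho_{T'}$ by descending induction on $k-i$. Here $T'$ is the other triangle at $e$, and $\rho_{T'}=0$ if there is none. Boundary chords have positive weight, so $\rho_T>0$. Set $a(T,e)=\rho_T|e|$ for all three sides of $T$. Then $\theta_a=\theta$ on chords. Each $\theta_T$ satisfies \eqref{eq:balance}, so $\theta_a=\theta$ on the spine as well, and then on the pairs $v\infty$ by (ii).

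In particular $\theta_a(v\infty)=0$ at interior vertices. So the differences prescribed by \eqref{eq:corner} sum to zero around each interior vertex, as they do around each triangle, and they come from a function $\varphi$. It is a direction system by (i). Section~\ref{sec:sufficient} realizes some $\varphi^u$ by a configuration, with no rescaling since $\eps\le0$. By \eqref{eq:corner}, passing from $\varphi$ to $\varphi^u$ does not change $\theta_a$. After normalization, this configuration has image $\theta$.

\smallskip
\emph{Continuity of the inverse.} Let $\Psi(P_\nu)\to\theta\in\Angles$. It suffices to find a subsequence converging in $\Poly$, and we may assume the triangulation is fixed. The angles are bounded, by \eqref{eq:cut} applied to the interval spanned by each short side. So are the directions, since $p_n-p_1=(1,0)$ prevents those of the spine from being all positive or all negative. Pass to a subsequence on which the directions and abscissas converge.

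Suppose that some abscissas have the same limit, and let $I$ be a maximal interval of such indices. It is proper, since $x_1=0$ and $x_n=1$. In each term of \eqref{eq:cut}, the length of $e$ tends to zero while that of the long side does not, so $\sn a(T,e)\to0$. Then $\theta[I]=0$, against (iii). The limiting abscissas are therefore distinct. The limiting points are not collinear, since $\theta\ne0$, so they form an element of $\Poly$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
K.~Q. Brown, \emph{Voronoi diagrams from convex hulls}, Inform. Process. Lett. \textbf{9} (1979), 223--228.

\bibitem{DMS}
J.~Danciger, S.~Maloni and J.-M. Schlenker, \emph{Polyhedra inscribed in a quadric}, Invent. Math. \textbf{221} (2020), 237--300. Numbering follows arXiv:1410.3774.

\bibitem{DMS2}
J.~Danciger, S.~Maloni and J.-M. Schlenker, \emph{Higher signature Delaunay decompositions}, arXiv:1602.03865.

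\bibitem{ES}
H.~Edelsbrunner and R.~Seidel, \emph{Voronoi diagrams and arrangements}, Discrete Comput. Geom. \textbf{1} (1986), 25--44.

\bibitem{FG}
D.~Futer and F.~Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. \textbf{541} (2011), 159--182.

\bibitem{HRS}
C.~D. Hodgson, I.~Rivin and W.~D. Smith, \emph{A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere}, Bull. Amer. Math. Soc. \textbf{27} (1992), 246--251.

\bibitem{Hopf}
H.~Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{MS}
C.~Meusburger and C.~Scarinci, \emph{Lightlike and ideal tetrahedra}, arXiv:1909.00932.

\bibitem{Riv94}
I.~Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{Riv96}
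I.~Rivin, \emph{A characterization of ideal polyhedra in hyperbolic $3$-space}, Ann. of Math. \textbf{143} (1996), 51--70.

\bibitem{Steiner}
J.~Steiner, \emph{Systematische Entwicklung der Abh\"angigkeit geometrischer Gestalten von einander}, Berlin, 1832.

\bibitem{Steinitz}
E.~Steinitz, \emph{\"Uber isoperimetrische Probleme bei konvexen Polyedern}, J. Reine Angew. Math. \textbf{159} (1928), 133--143.

\end{thebibliography}

\end{document}
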